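\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\dd{{\rm d}}
\def\eps{\varepsilon}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\bc{{\mathbf c}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\title[A Short Proof of Averaging on Infinite Intervals]{A Short Proof of the Averaging Principle on Infinite Intervals for Stochastic Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the second Bogolyubov theorem of Cheban and Liu for semilinear stochastic differential equations in Hilbert space. It rests on one inequality, which bounds the distance between the bounded solutions of two equations by local time averages of the difference of their coefficients. This inequality gives both the recurrence of the bounded solution and its convergence, uniformly on the real axis, to the stationary solution of the averaged equation. It also gives an error bound, and it needs a weaker restriction on the Lipschitz constant than the original theorem.
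\end{abstract}

\maketitle

\section{Introduction}

The method of averaging replaces rapidly oscillating coefficients by their time means. In the theory of Krylov, Bogolyubov and Mitropolsky \cite{BM}, the first Bogolyubov theorem justifies this on finite intervals, and the second one does so for solutions bounded on the whole axis. For stochastic equations, see Khasminskii \cite{Kh} and Vrko\v{c} \cite{Vr} for initial value problems, Maslowski, Seidler and Vrko\v{c} \cite{MSV} for unbounded time intervals, and Kamenskii, Mellah and Raynaud de Fitte \cite{KMF} for almost periodic solutions.

Cheban and Liu \cite[Theorem 4.3]{CL} proved the second Bogolyubov theorem for semilinear stochastic equations, with general recurrent coefficients and with convergence uniform on $\R$. Their proof adapts two outside results: a theorem on existence and recurrence of bounded solutions \cite{CL17}, and the convergence of evolution operators in an exponentially weighted norm \cite[Ch.~IV]{KBK}. The oscillating integrals are then integrated by parts, truncated, cut into short blocks and estimated with a maximal inequality. Later versions of the theorem for stochastic partial differential equations \cite{ChL,CLR,CCL} first establish averaging on finite intervals and then pass to bounded solutions by a tightness or stability argument.

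The purpose of this paper is to prove the whole theorem of \cite{CL} from a single comparison inequality, Lemma \ref{lComp}. We insert the bounded solution of one equation into another equation and estimate the effect of the residual. For this we shift the variable of integration by $h$ and average over $h\in[0,\delta]$. If the two equations are the averaged and the oscillating one, the result is the averaging principle. If they are a limit of translates and a translate, the result is recurrence. No partition of the time axis, finite-time stochastic averaging theorem, tightness argument or weighted convergence of evolution operators is needed. The proof uses only the contraction principle and textbook facts on linear equations and It\^o integrals.

The individual devices are classical. Averaging is treated as continuous dependence on the coefficients in \cite{KK} and, for stochastic equations, in \cite{MSV,Vr}. The shift is that of Eckhaus' method of local averages for ordinary differential equations \cite{Eck}, \cite[Ch.~4]{SVM}. The fixed point construction of bounded solutions is the one in \cite{KMF,CL17}, and a Gronwall inequality on the real axis is used in \cite{KMF}. Our contribution is to take local averages directly in the integral equation on $(-\infty,t]$. This treats the linear part and the nonlinear drift together, and makes one estimate serve for both halves of the theorem.

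Section 2 fixes the terminology and constructs bounded solutions. Section 3 contains two estimates for linear equations. Section 4 derives the comparison inequality and the theorem.

\section{Preliminaries}

\subsection{Notation}

Let $\cH$ be a real separable Hilbert space with norm $|\cdot|$, and let $L(\cH)$ be the space of bounded operators on it. Let $W$ be a two-sided one-dimensional Brownian motion on $(\Omega,\mathcal F,\mathbb P)$. Its past $\mathcal F_t$ is understood as the completed $\sigma$-algebra generated by the increments $W(u)-W(v)$, $u,v\le t$. We write $\|\xi\|_p:=(\E|\xi|^p)^{1/p}$, and $\cB$ denotes the Banach space of adapted processes in $C_b(\R,L^2(\mathbb P,\cH))$ with the norm $\|X\|_\infty:=\sup_t\|X(t)\|_2$. The law of $\xi$ is $\cL(\xi)$. The bounded Lipschitz metric
\[
\beta(\mu_1,\mu_2):=\sup\Big\{\Big|\int\psi\,\dd\mu_1-\int\psi\,\dd\mu_2\Big|:\ Lip(\psi)+\sup|\psi|\le1\Big\}
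\]
clearly satisfies
\begin{equation}\label{beta}
\beta(\cL(\xi_1),\cL(\xi_2))\le\|\xi_1-\xi_2\|_2 .
\end{equation}

A {\em triple} $\bc=(\cA,F,G)$ consists of $\cA\in C_b(\R,L(\cH))$ and $F,G\in C(\R\times\cH,\cH)$. A {\em bounded solution} for $\bc$ is a process $X\in\cB$ satisfying
\begin{equation}\label{sde}
\dd X(t)=\big(\cA(t)X(t)+F(t,X(t))\big)\dd t+G(t,X(t))\,\dd W(t)
\end{equation}
on every finite interval. Let $U(t,s)$ be the evolution operator of $\dot x=\cA(t)x$. Since $\cA$ is bounded and continuous, \eqref{sde} is equivalent to its variation of constants (mild) form. We have $\partial_sU(t,s)=-U(t,s)\cA(s)$, and $\|U(t,s)\|\le e^{a|t-s|}$ if $\|\cA(\cdot)\|\le a$. If $\tilde U$ corresponds to $\tilde\cA$, differentiation of $\tau\mapsto U(t,\tau)\tilde U(\tau,s)$ gives
\begin{equation}\label{duh}
U(t,s)-\tilde U(t,s)=\int_s^tU(t,\tau)\big(\cA(\tau)-\tilde\cA(\tau)\big)\tilde U(\tau,s)\,\dd\tau .
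\end{equation}

\subsection{Shifts and compatibility in distribution}

Let $\bc^\tau$ be the triple obtained from $\bc$ by replacing $t$ with $t+\tau$. A sequence $\{t_n\}\subset\R$ belongs to $\mathfrak M_{\bc}$ if $\bc^{t_n}$ converges uniformly for $t$ and $x$ in bounded sets, the first component in operator norm. It belongs to $\mathfrak M^u_{\bc}$ if the convergence is uniform for $t\in\R$ and $x$ in bounded sets. For a process $\varphi$, the sequence belongs to $\tilde{\mathfrak M}_\varphi$ (respectively, $\tilde{\mathfrak M}^u_\varphi$) if $\cL(\varphi(t+t_n))$ converges in the metric $\beta$ uniformly for $t$ in bounded sets (respectively, for $t\in\R$). Following \cite{CL}, we call $\varphi$ {\em strongly compatible in distribution} when $\mathfrak M_{\bc}\subseteq\tilde{\mathfrak M}_\varphi$.

\subsection{Bounded solutions}

Fix positive numbers $a,M,L,\cN,\nu$ such that
\[
\kappa L<1,\qquad\text{where}\quad\kappa:=\frac{\cN\sqrt{2+\nu}}{\nu}.
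\]
The letter $C$ stands for constants which depend only on these five numbers.

\begin{definition}\rm
A triple $\bc$ is {\em admissible} if, for all $t\ge s$ and $x,y\in\cH$,
\begin{gather*}
\|\cA(t)\|\le a,\qquad\|U(t,s)\|\le\cN e^{-\nu(t-s)},\qquad|F(t,0)|\vee|G(t,0)|\le M,\\
|F(t,x)-F(t,y)|\vee|G(t,x)-G(t,y)|\le L|x-y|.
\end{gather*}
\end{definition}

For an admissible triple and $p,q\in\cB$ put
\[
\Gamma(p,q)(t):=\int_{-\infty}^tU(t,s)p(s)\,\dd s+\int_{-\infty}^tU(t,s)q(s)\,\dd W(s).
\]
This is a solution in $\cB$ of $\dd Z=(\cA Z+p)\dd t+q\,\dd W$. It is the only one, as is seen by sending the initial time to $-\infty$ in the variation of constants formula. Set
\[
k(s):=2\cN^2\big(\nu^{-1}e^{-\nu s}+e^{-2\nu s}\big)\mathbf 1_{\{s\ge0\}},\qquad\text{so that}\quad\int_\R k(s)\,\dd s=\kappa^2 .
\]
The Cauchy--Schwarz inequality for the first integral in $\Gamma$ and It\^o's isometry for the second give
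\begin{equation}\label{green}
\E|\Gamma(p,q)|^2\le k*\big(\E|p|^2\vee\E|q|^2\big)\quad\text{on }\R,
\end{equation}
where $*$ is convolution in time. In particular $\|\Gamma(p,q)\|_\infty\le\kappa(\|p\|_\infty\vee\|q\|_\infty)$.

\begin{lemma}\label{lB}
An admissible triple $\bc$ has exactly one bounded solution $X_\bc$. Moreover:
\begin{enumerate}
\item[(i)] $\|X_\bc\|_\infty\le r:=\kappa M/(1-\kappa L)$;
\item[(ii)] $\|X_\bc(t)-X_\bc(t-h)\|_2\le C\sqrt h$ for $t\in\R$ and $0\le h\le1$;
\item[(iii)] the family $\{|X_\bc(t)|^2:t\in\R\}$ is uniformly integrable;
\item[(iv)] the finite-dimensional distributions of $X_\bc$ do not depend on the choice of $W$, and those of $X_\bc(\cdot+\tau)$ and $X_{\bc^\tau}$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Bounded solutions are the fixed points of the map
\[
S:\cB\to\cB,\qquad SX:=\Gamma\big(F(\cdot,X),G(\cdot,X)\big).
\]
By \eqref{green}, $S$ has Lipschitz constant at most $\kappa L<1$, and $\|SX\|_\infty\le\kappa(M+L\|X\|_\infty)$. This gives existence, uniqueness and (i). By \eqref{sde} and (i), the norm in (ii) is at most $(ar+M+Lr)h+(M+Lr)\sqrt h$.

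The iterates $X_j:=S^j0$ converge to $X_\bc$ in $\cB$. The moment inequality $\E|\int q\,\dd W|^4\le C\,\E(\int|q|^2\dd s)^2$ (see \cite[Theorem 4.36]{DZ}) and Minkowski's inequality give
\[
\|\Gamma(p,q)(t)\|_4\le C\sup_s\big(\|p(s)\|_4+\|q(s)\|_4\big).
\]
By induction, $m_j:=\sup_t\|X_j(t)\|_4$ is finite for each $j$. For every event $B$ and every $t$,
\[
\|\mathbf 1_BX_\bc(t)\|_2\le\|X_\bc-X_j\|_\infty+m_j\,\mathbb P(B)^{1/4}.
\]
Taking first $j$ large and then $\mathbb P(B)$ small proves (iii).

The integrals defining $S$ are $L^2$-limits of Riemann--It\^o sums. So, by induction, the joint law of $X_j$ and the increments of $W$ is determined by $\bc$, and the same holds for $X_\bc$. Finally, $X_\bc(\cdot+\tau)$ is the bounded solution for $\bc^\tau$ driven by $W(\cdot+\tau)-W(\tau)$. This proves (iv).
\end{proof}

\section{Averaging for linear equations}

We begin with the homogeneous equation. The following fact is classical for almost periodic coefficients \cite[Ch.~IV]{KBK}. Its only role is to show that the constants $\cN,\nu$ in Theorem \ref{thMain} exist. Recall that $\bar\cA\in L(\cH)$ is {\em Hurwitz} if its spectrum lies in the open left half-plane. By the spectral mapping theorem and the spectral radius formula, there are then $\cN_0,\nu_0>0$ with $\|e^{\bar\cA t}\|\le\cN_0e^{-\nu_0t}$ for $t\ge0$.

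\begin{lemma}\label{lStab}
Let $\bar\cA,\cN_0,\nu_0$ be as above. Suppose that $\cA\in C(\R,L(\cH))$, $\|\cA(\cdot)\|\le a$ and
\begin{equation}\label{avA}
\omega_0(T):=\sup_{t\in\R}\Big\|\frac1T\int_t^{t+T}\cA(s)\,\dd s-\bar\cA\Big\|\to0\quad\text{as }T\to\infty .
\end{equation}
Let $U_\eps$ be the evolution operator of $\cA_\eps(t):=\cA(t/\eps)$. Then for any $\cN>\cN_0$ and $0<\nu<\nu_0$ there is $\alpha>0$ such that
\begin{equation}\label{uab}
\|U_\eps(t,s)\|\vee\|e^{\bar\cA(t-s)}\|\le\cN e^{-\nu(t-s)}\qquad(t\ge s,\ 0<\eps\le\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Choose $l>0$ with $\cN e^{-\nu_0l}\le e^{-\nu l}$. For $s\le t\le s+l$ put $V(t):=\int_s^t(\cA_\eps(\tau)-\bar\cA)\dd\tau$. Distinguishing whether or not $t-s\le\sqrt\eps$, we get
\[
\|V(t)\|\le\eta(\eps):=2a\sqrt\eps+l\sup_{T\ge1/\sqrt\eps}\omega_0(T),
\]
and $\eta(\eps)\to0$ as $\eps\to0$. Integration by parts in \eqref{duh} gives
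\[
U_\eps(t,s)-e^{\bar\cA(t-s)}=V(t)e^{\bar\cA(t-s)}+\int_s^tU_\eps(t,\tau)\big(\cA_\eps V-V\bar\cA\big)(\tau)\,e^{\bar\cA(\tau-s)}\dd\tau .
\]
The right-hand side has norm at most $(1+2al)e^{al}\eta(\eps)$, which is less than $(\cN-\cN_0)e^{-\nu_0l}$ for small $\eps$. For such $\eps$ we obtain $\|U_\eps(t,s)\|\le\cN e^{-\nu_0(t-s)}$ whenever $0\le t-s\le l$. In particular $\|U_\eps(s+l,s)\|\le e^{-\nu l}$ for all $s$, and \eqref{uab} follows by composition.
\end{proof}

We turn to the main estimate. Given two triples $\bc=(\cA,F,G)$ and $\tilde\bc=(\tilde\cA,\tilde F,\tilde G)$, denote the differences of their drifts and diffusions by
\[
f(t,x):=\big(\cA(t)-\tilde\cA(t)\big)x+F(t,x)-\tilde F(t,x),\qquad g:=G-\tilde G .
\]
We measure them on the time scale $\delta>0$ by
\begin{equation}\label{D}
D_\delta(s,x):=\Big|\frac1\delta\int_0^\delta f(s-h,x)\,\dd h\Big|^2+\frac1\delta\int_0^\delta|g(s-h,x)|^2\dd h .
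\end{equation}

\begin{lemma}\label{lShift}
Let $\bc$ and $\tilde\bc$ be admissible, let $U$ and $\Gamma$ correspond to $\bc$, and put $Y:=X_{\tilde\bc}$ and $\rho_\delta(s):=\E D_\delta(s,Y(s))$. Then for $0<\delta\le1$
\[
\E\big|\Gamma\big(f(\cdot,Y),g(\cdot,Y)\big)\big|^2\le C\,k*(\delta+\rho_\delta)\quad\text{on }\R .
\]
\end{lemma}

\begin{proof}
Put $p(s):=f(s,Y(s))$ and $q(s):=g(s,Y(s))$. The functions $f,g$ are bounded by $C$ at $x=0$ and are $C$-Lipschitz in $x$. By Lemma \ref{lB}(i),(ii) we have $\|p\|_\infty\vee\|q\|_\infty\le C$ and, for $0\le h\le\delta$,
\begin{equation}\label{slowY}
\|p(s-h)-f(s-h,Y(s))\|_2+\|q(s-h)-g(s-h,Y(s))\|_2\le C\sqrt\delta .
\end{equation}
From $\partial_sU=-U\cA$ we also get
\begin{equation}\label{slowU}
\|U(t,s-h)-U(t,s)\|\le a\cN\delta\,e^{-\nu(t-s)}\qquad(s\le t).
\end{equation}
Both parts of $\Gamma(p,q)$ are estimated by means of the identity
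\begin{equation}\label{shift}
\int_{-\infty}^t\psi(s)\,\dd s=\int_{-\infty}^t\psi(s-h)\,\dd s+\int_{t-h}^t\psi(s)\,\dd s .
\end{equation}

For the drift take $\psi(s)=U(t,s)p(s)$. The last integral in \eqref{shift} has $L^2$-norm at most $C\delta$, so \eqref{slowY} and \eqref{slowU} yield
\[
\Big\|\Gamma(p,0)(t)-\int_{-\infty}^tU(t,s)f(s-h,Y(s))\,\dd s\Big\|_2\le C\sqrt\delta .
\]
Now $h$ occurs only in the first argument of $f$. Averaging over $h\in[0,\delta]$ gives $\|\Gamma(p,0)-\Gamma(p_\delta,0)\|_\infty\le C\sqrt\delta$, where $p_\delta(s):=\frac1\delta\int_0^\delta f(s-h,Y(s))\dd h$. Since $\E|p_\delta|^2\le\rho_\delta$, \eqref{green} shows that
\[
\E|\Gamma(p,0)|^2\le C\delta+2\,k*\rho_\delta .
\]

For the diffusion take $\psi(s)=\cN^2e^{-2\nu(t-s)}\E|q(s)|^2$. It\^o's isometry, \eqref{shift} and \eqref{slowY} yield
\begin{align*}
\E|\Gamma(0,q)(t)|^2\le\int_{-\infty}^t\psi(s)\,\dd s
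&\le C\delta+\cN^2\int_{-\infty}^te^{-2\nu(t-s)}\E|q(s-h)|^2\dd s\\
&\le C\delta+2\cN^2\int_{-\infty}^te^{-2\nu(t-s)}\E|g(s-h,Y(s))|^2\dd s .
\end{align*}
Averaging over $h\in[0,\delta]$ gives $\E|\Gamma(0,q)|^2\le C\delta+k*\rho_\delta$. As $k*\delta=\kappa^2\delta$, the two bounds prove the lemma.
\end{proof}

\section{Averaging principle for semilinear equations}

The nonlinear terms are absorbed by the contraction property.

\begin{lemma}\label{lComp}
There is an integrable function $K\ge0$, vanishing on $(-\infty,0)$ and depending only on $a,M,L,\cN,\nu$, such that for all admissible $\bc,\tilde\bc$, all $0<\delta\le1$ and all $t\in\R$
\begin{equation}\label{comp}
\E|X_\bc(t)-X_{\tilde\bc}(t)|^2\le\int_{-\infty}^tK(t-s)\big[\delta+\E D_\delta(s,X_{\tilde\bc}(s))\big]\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $X:=X_\bc$, $Y:=X_{\tilde\bc}$ and $u:=\E|X-Y|^2$. Subtracting the two equations, with $\cA(X-Y)$ as the linear part, we find
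\[
X-Y=\Gamma\big(F(\cdot,X)-F(\cdot,Y),\,G(\cdot,X)-G(\cdot,Y)\big)+\Gamma\big(f(\cdot,Y),g(\cdot,Y)\big).
\]
Fix $\gamma>0$ such that $\lambda:=(1+\gamma)L^2$ satisfies $\lambda\kappa^2<1$. The inequality $|y+z|^2\le(1+\gamma)|y|^2+(1+\gamma^{-1})|z|^2$, together with \eqref{green} and Lemma \ref{lShift}, gives
\[
u\le\lambda\,k*u+C\,k*(\delta+\rho_\delta).
\]
Iterate this inequality. Since $\lambda^nk^{*n}*u\le(\lambda\kappa^2)^n\sup u\to0$, we obtain \eqref{comp} with $K:=C\sum_{j\ge1}\lambda^{j-1}k^{*j}$, whose integral is $C\kappa^2/(1-\lambda\kappa^2)$.
\end{proof}

From now on $\bc=(\cA,F,G)$ is a fixed triple, which need not be admissible itself. For $0<\eps\le\eps_0$ we study the equation
\begin{equation}\label{orig}
\dd X(t)=\eps\big(\cA(t)X(t)+F(t,X(t))\big)\dd t+\sqrt\eps\,G(t,X(t))\,\dd W(t),
\end{equation}
its rescaled form
\begin{equation}\label{resc}
\dd X(t)=\big(\cA(t/\eps)X(t)+F(t/\eps,X(t))\big)\dd t+G(t/\eps,X(t))\,\dd W(t),
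\end{equation}
and the averaged equation
\begin{equation}\label{aver}
\dd X(t)=\big(\bar\cA X(t)+\bar F(X(t))\big)\dd t+\bar G(X(t))\,\dd W(t),
\end{equation}
where $\bar\cA\in L(\cH)$ and $\bar F,\bar G\in C(\cH,\cH)$. Denote the triples of \eqref{resc} and \eqref{aver} by $\bc_\eps$ and $\bar\bc$. The hypotheses are those of \cite{CL}. In them $t\in\R$, $T>0$ and $x,y\in\cH$ are arbitrary, and $\omega_1(T),\omega_2(T)\to0$ as $T\to\infty$.
\begin{enumerate}
\item[\textbf{(G1)}] $|F(t,0)|\vee|G(t,0)|\le M$;
\item[\textbf{(G2)}] $|F(t,x)-F(t,y)|\vee|G(t,x)-G(t,y)|\le L|x-y|$;
\item[\textbf{(G3)}] $\big|\frac1T\int_t^{t+T}F(s,x)\,\dd s-\bar F(x)\big|\le\omega_1(T)(1+|x|)$;
\item[\textbf{(G4)}] $\frac1T\int_t^{t+T}|G(s,x)-\bar G(x)|^2\dd s\le\omega_2(T)(1+|x|^2)$;
\item[\textbf{(G5)}] $\cA$ and $\bar\cA$ satisfy \eqref{avA}.
\end{enumerate}
With $D_T$ defined by \eqref{D} for the pair $(\bc,\bar\bc)$, conditions (G3)--(G5) give
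\begin{equation}\label{omega}
\omega(T):=\sup_{s,x}\frac{D_T(s,x)}{1+|x|^2}\le2\omega_0(T)^2+4\omega_1(T)^2+\omega_2(T)\to0\quad\text{as }T\to\infty .
\end{equation}

\begin{theorem}\label{thMain}
Assume that
\begin{enumerate}
\item[(a)] $\|\cA(t)\|\le a$ for all $t\in\R$;
\item[(b)] {\rm(G1)--(G5)} hold and $\bar\cA$ is Hurwitz;
\item[(c)] $L<\dfrac{\nu}{\cN\sqrt{2+\nu}}$, where $\cN,\nu,\alpha$ are any positive constants satisfying \eqref{uab}.
\end{enumerate}
Then the following statements hold, with $0<\eps\le\min\{\alpha,\eps_0\}$.
\begin{enumerate}
\item Equation \eqref{orig} has exactly one bounded solution $\varphi_\eps$, and
\[
\|\varphi_\eps\|_\infty\le r=\frac{\cN M\sqrt{2+\nu}}{\nu-\cN L\sqrt{2+\nu}} .
\]
\item Equation \eqref{resc} has exactly one bounded solution $\phi_\eps$, and $\|\phi_\eps\|_\infty\le r$.
\item $\mathfrak M_\bc\subseteq\tilde{\mathfrak M}_{\varphi_\eps}$ and $\mathfrak M^u_\bc\subseteq\tilde{\mathfrak M}^u_{\varphi_\eps}$. In particular, $\varphi_\eps$ is strongly compatible in distribution.
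\item Equation \eqref{aver} has exactly one bounded solution $\bar\phi$. It is stationary, and
\begin{equation}\label{rate}
\sup_{t\in\R}\E|\phi_\eps(t)-\bar\phi(t)|^2\le C\inf_{0<\delta\le1}\big(\delta+\omega(\delta/\eps)\big)\to0\quad\text{as }\eps\to0 .
\end{equation}
\item $\displaystyle\lim_{\eps\to0}\sup_{t\in\R}\beta\big(\cL(\varphi_\eps(t/\eps)),\cL(\bar\phi(t))\big)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The triple $\bc_\eps$ is admissible by (a), (G1), (G2) and \eqref{uab}. So is $\bar\bc$, because $\bar\cA,\bar F,\bar G$ are limits of time averages of $\cA,F,G$ (for $\bar G$, apply the Cauchy--Schwarz inequality to (G4)) and hence obey the same bounds.

{\em Statements} (1) {\em and} (2). Lemma \ref{lB} gives (2), with $\phi_\eps=X_{\bc_\eps}$. A process $X$ is a bounded solution of \eqref{orig} if and only if $X(\cdot/\eps)$ is a bounded solution for $\bc_\eps$ driven by the Brownian motion $\sqrt\eps\,W(\cdot/\eps)$. So the same lemma gives (1), together with
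\begin{equation}\label{law}
\cL(\varphi_\eps(t/\eps))=\cL(\phi_\eps(t))\qquad(t\in\R).
\end{equation}

{\em Statements} (4) {\em and} (5). The process $\bar\phi=X_{\bar\bc}$ is stationary by Lemma \ref{lB}(iv). For the pair $(\bc_\eps,\bar\bc)$ a change of variable shows that $D_\delta(s,x)\le\omega(\delta/\eps)(1+|x|^2)$. Hence $\E D_\delta(s,\bar\phi(s))\le(1+r^2)\,\omega(\delta/\eps)$, and \eqref{comp} gives the inequality in \eqref{rate}. The limit follows from \eqref{omega} with $\delta=\sqrt\eps$. Statement (5) now follows from \eqref{beta} and \eqref{law}.

{\em Statement} (3). Fix $\eps$ and let $\{t_n\}\in\mathfrak M_\bc$ (respectively, $\mathfrak M^u_\bc$). Below, $I$ is an arbitrary bounded interval (respectively, $I=\R$). The admissible triples $\bc_n:=(\bc_\eps)^{\eps t_n}=(\bc^{t_n})_\eps$ converge to a triple $\tilde\bc$, uniformly for $t\in I$ and $x$ in bounded sets. Their evolution operators converge by \eqref{duh}, so $\tilde\bc$ is admissible. Put $Y:=X_{\tilde\bc}$.

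Fix $\delta\in(0,1]$ and let $D^n_\delta$ be the function \eqref{D} for the pair $(\bc_n,\tilde\bc)$. Since $D^n_\delta(s,x)\le C(1+|x|^2)$, the functions $\rho^n(s):=\E D^n_\delta(s,Y(s))$ are bounded by $C$, and for any $R>0$
\[
\rho^n(s)\le\sup_{|x|\le R}D^n_\delta(s,x)+C\,\E\big[(1+|Y(s)|^2)\mathbf 1_{\{|Y(s)|>R\}}\big].
\]
The last term tends to $0$ as $R\to\infty$, uniformly in $s\in\R$, by Lemma \ref{lB}(iii). For fixed $R$ the first term tends to $0$ as $n\to\infty$, uniformly on every $I$. Thus $\rho^n\to0$ uniformly on every $I$. The same is true of $K*\rho^n$, because
\[
(K*\rho^n)(t)\le C\sup_{t-l\le s\le t}\rho^n(s)+C\int_l^\infty K(s)\,\dd s\qquad\text{for all }l>0 .
\]
By \eqref{comp}, $\limsup_n\sup_{t\in I}\E|X_{\bc_n}(t)-Y(t)|^2\le C\delta$. As $\delta$ is arbitrary, this upper limit is $0$. Finally, $\cL(\varphi_\eps(t+t_n))=\cL(X_{\bc_n}(\eps t))$ by \eqref{law} and Lemma \ref{lB}(iv). By \eqref{beta} these laws converge to $\cL(Y(\eps t))$ uniformly on every $I$, as required.
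\end{proof}

As in \cite{CL}, the individual recurrence properties follow from statement (3). Their definitions can be found in \cite[Section 2]{CL17}.

\begin{coro}
In the setting of Theorem \ref{thMain}, suppose that $\psi(t):=(\cA(t),F(t,\cdot),G(t,\cdot))$ is continuous in $t$ for the topology of uniform convergence on bounded subsets of $\cH$. Then $t\mapsto\cL(\varphi_\eps(t))$ inherits from $\psi$ each of the following properties: stationarity, $\tau$-periodicity, quasi-periodicity with given frequencies, Bohr or Levitan almost periodicity, almost automorphy, Birkhoff recurrence, almost recurrence, Lagrange stability and Poisson stability. If $\psi$ is Lagrange stable, pseudo-periodicity and pseudo-recurrence are inherited as well.
\end{coro}

\begin{proof}
Shcherbakov's comparability theorem (\cite[Ch.~II]{Sch72}, \cite{Sch75}) concerns two continuous functions $\psi,\mu$ on $\R$ with values in complete metric spaces. It states that the listed properties pass from $\psi$ to $\mu$, the last two for Lagrange stable $\psi$, provided $\mu(\cdot+t_n)$ converges locally uniformly whenever $\psi(\cdot+t_n)$ does. For $\mu(t)=\cL(\varphi_\eps(t))$ this hypothesis is Theorem \ref{thMain}(3).
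\end{proof}

\begin{remark}\rm
(i) Theorem \ref{thMain} contains all five statements of \cite[Theorem 4.3]{CL}, with the same $\cN$, $\nu$ and $r$. That theorem assumes $L<\nu/(\sqrt3\,\cN\sqrt{2+\nu})$. For statement (3) it also assumes that $L<\nu/(2\cN\sqrt{1+\nu})$ and that $F,G$ are continuous in $t$ uniformly for bounded $x$. Here only the contraction condition (c) is used.

(ii) If $\cA$ and $F$ are $T$-periodic in $t$ and $G$ does not depend on $t$, then $\omega(T)=0$. For $\eps T\le1$ the choice $\delta=\eps T$ in \eqref{rate} gives $\sup_t\E|\phi_\eps(t)-\bar\phi(t)|^2\le CT\eps$.
\end{remark}

\end{document}
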